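\documentclass[12pt,a4paper]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, palatino}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ric}{Ric}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
{\Large \bf Eternal return without velocity reversal: vacuum spacetimes in which every timelike geodesic is closed}

\vspace{15mm}
{\bf Abstract}
\end{center}

Anti de Sitter space is shown not to be the only vacuum spacetime in which every free massive particle returns exactly. In each dimension $D\geq5$ we construct geodesically complete vacuum solutions, with $\Lambda<0$ and non-zero Weyl curvature, whose timelike geodesics are all simple closed curves of one length. They include a homogeneous example, whose Klein--Gordon frequencies are evenly spaced for every mass, and deformations of the anti de Sitter hyperboloid depending on a free function. The deformations arise from a quadratic sum rule on Fourier coefficients. An Einstein spacetime with this return property has at least $D-1$ conjugate points per cycle. We prove that equality forces constant curvature, and that for $D\geq5$ every larger number occurs. In four dimensions examples are obtained with a massless scalar field.

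\vspace{5mm}
\noindent {\bf PACS:} 04.20.Jb, 04.20.Gz, 04.30.-w, 04.50.-h

\vspace{5mm}
\noindent {\bf KEY WORDS:} Eternal return, time periodic universe, closed geodesics, Zoll metrics, anti de Sitter waves
\end{titlepage}

Tipler \cite{Tipler} showed that a generic spatially closed universe with attractive gravity cannot come back to an earlier state. Loschmidt \cite{Loschmidt} observed that a mechanical system retraces its history when all velocities are reversed. Modgil \cite{Modgil}, following \cite{ModgilSahdev}, built this reversal into a vacuum line element with time part $(\pi/T)^2\cos^2(\pi t/T)\,dt^2$, so that all free particles move periodically. That spacetime is a slab of Minkowski space traversed back and forth, and its metric degenerates at each reversal. The same paper asks what constraints exact periodicity places on the dynamics, and approaches the question through Fourier series.

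We take up the problem for non-degenerate metrics. Call a connected, time oriented Lorentzian manifold \emph{returning} if all its unit speed timelike geodesics are periodic, with the same least period $L$. The anti de Sitter hyperboloid is returning. To our knowledge, all previously known returning vacuum solutions of dimension at least three have constant curvature. Consider, however, the following metric on $S^1\times\R^4$:
\begin{equation}\label{example}
ds^2=\frac{1}{z^2}\Big[-2\,du\,dv-(25z^2+x_1^2+49x_2^2)\,du^2+dz^2+dx_1^2+dx_2^2\Big],
\end{equation}
where $z>0$ and $u\sim u+2\pi$. We shall see that it is a vacuum solution because $1+49=2\cdot25$, and that it is returning because $1$, $49$ and $25$ are squares. Theorem \ref{homog} treats this example. Theorem \ref{rigid} is a general obstruction, Theorem \ref{deform} deforms anti de Sitter space itself, and Theorem \ref{sharp} shows that the obstruction is sharp. Theorem \ref{four} concerns four dimensions.

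Throughout, the signature is $(-,+,\dots,+)$, and $n=D-3$. In the constructions, \emph{vacuum} means $\Ric=-(D-1)g$. Any other $\Lambda<0$ is reached by scaling. Let $A(u)$ be a smooth symmetric $n\times n$ matrix, the \emph{profile}, and put
\begin{equation}\label{metric}
g=\frac{1}{z^2}\Big[-2\,du\,dv-F\,du^2+dz^2+|dx|^2\Big],\qquad F=z^2+x^{\sf T}A(u)x ,
\end{equation}
with $u,v\in\R$, $z>0$ and $x\in\R^n$. These are waves of Siklos type \cite{Siklos,Podolsky,ChamblinGibbons}. If $A(u+T)=OA(u)O^{\sf T}$ for some $T>0$ and some orthogonal matrix $O$, time can be closed by the isometry
\[
\sigma(u,v,z,x)=(u+T,v,z,Ox).
\]
Denote the quotient by $M(A,T,O)$. It is time oriented by the null vector $\partial_v$, and is diffeomorphic to $S^1\times\R^{D-1}$ when $\det O=1$.

The space $M(I,2\pi,I)$ is the anti de Sitter hyperboloid, in the global coordinates of \cite{Blau}. Indeed, the functions
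\[
P=\frac{e^{iu}}{z},\qquad Q=\frac{e^{iu}}{z}\Big(\frac{z^2+|x|^2}{2}+iv\Big),\qquad X=\frac xz
\]
map it isometrically onto the quadric $-2\,\mathrm{Re}(\bar PQ)+|X|^2=-1$.

\begin{proposition}
Let $M=M(A,T,O)$, and let a prime denote $d/du$.
\begin{enumerate}
\item[(i)] $M$ is vacuum if and only if $\tr A=n$. It then has constant curvature if and only if $A\equiv I$.
\item[(ii)] $M$ is geodesically complete.
\item[(iii)] Suppose that $T$ is an integer multiple of $\pi$, and that
\begin{equation}\label{return}
x(u+T)=Ox(u)\quad\mbox{for every solution of}\quad x''+A(u)x=0 .
\end{equation}
Then $M$ is returning with $L=T$, and its timelike geodesics are simple closed curves. Conversely, if all timelike geodesics are closed, these conditions hold for $(NT,O^N)$ with some integer $N\geq1$.
\item[(iv)] The conjugate points along a timelike geodesic are, with multiplicity, those of the linear system $x''+Ax=0$, $y''+y=0$, where $y\in\R^2$.
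\end{enumerate}
\end{proposition}

\begin{proof}
(i) The plane wave $\hat g=z^2g$ has Ricci tensor $(1+\tr A)\,du^2$. It also satisfies $\hat\nabla^2z=-z\,du^2$, $\hat\Box z=0$ and $|\hat\nabla z|^2=1$. The formula for a conformal change therefore gives
\begin{equation}\label{ricci}
\Ric+(D-1)g=(\tr A-n)\,du^2 .
\end{equation}
Write $A=I+B$ and suppose $\tr B=0$. The Weyl tensor $C$, with one index raised, is that of $\hat g$. It is given by the trace-free part $\diag(0,B)$ of the matrix $\diag(1,A)$, and so vanishes only if $B=0$. For later use, the tidal operator $E=C(\cdot,U)U$ of a unit timelike vector $U$ has the same non-zero eigenvalues as $du(U)^2B$. Along a timelike geodesic with proper time $\tau$ we thus have
\begin{equation}\label{tidal}
\tr E^2=(du/d\tau)^4\,\tr B(u)^2 .
\end{equation}

(ii) The geodesic Hamiltonian is
\[
\tfrac12z^2\big(-2p_up_v+Fp_v^2+p_z^2+|p_x|^2\big).
\]
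Its value $-c/2$ and the momentum $k=-p_v$ are conserved, and $\dot u=kz^2$, where the dot refers to the affine parameter.

If $k=0$, then $u$ and $p_u$ are constant, and $(z,x)$ follows a geodesic of the hyperbolic half space. The coordinate $v$ is found from $\dot v=-z^2p_u$. Such a geodesic is complete, and is not timelike.

If $k\neq0$, we use $u$ as parameter. Hamilton's equations and the value of the Hamiltonian give
\begin{equation}\label{geo}
x''+Ax=0,\qquad z''+z=\frac{c}{k^2z^3},\qquad 2v'=z'^2+|x'|^2-F+\frac{c}{k^2z^2}.
\end{equation}
By the first two equations, the last one integrates to
\begin{equation}\label{vsol}
v=v_0+\tfrac12\,(zz'+x\cdot x').
\end{equation}
The function $Z=z^2$ obeys $Z''+4Z=\mbox{constant}$, so it is bounded and Lipschitz. The solution of (\ref{geo}) exists on a maximal $u$-interval on which $Z>0$. The affine parameter $\int du/(kZ)$ diverges at each end of this interval, whether that end is infinite or is a zero of $Z$.

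(iii) For a future directed unit timelike geodesic, $c=1$ and $k>0$. Put $y=ze^{i\tau}$. Since $\tau'=1/(kz^2)$, the equation for $z$ becomes, as in \cite{Pinney},
\begin{equation}\label{osc}
y''+y=0,\qquad \mathrm{Im}(\bar yy')=1/k>0 .
\end{equation}
Hence $y$ traces an ellipse about the origin. When $u$ advances by $\pi$, the function $z=|y|$ repeats and $\tau=\arg y$ advances by exactly $\pi$. Under the stated conditions, (\ref{return}) and (\ref{vsol}) show that $\sigma$ maps the geodesic to itself, shifting its proper time by $T$. The geodesic is simple because $u$ is strictly increasing along it.

Conversely, the lift of a closed timelike geodesic is invariant under some power of $\sigma$. A non-constant $z$ has least period $\pi$, so $T/\pi$ is rational. Each solution $x$ lies in one of the subspaces defined by $x(u+NT)=O^Nx(u)$. A real vector space of finite dimension is not a countable union of proper subspaces, so one $N$ serves for all $x$. A multiple of it also makes $NT/\pi$ an integer.

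(iv) The unit timelike geodesics from a fixed event are parametrized by the initial values of $x'$ and $y'$. Let $J$ be the normal Jacobi field of a variation of these values, and let $\delta$ denote the variation at fixed $u$. Then
\[
(\delta u,\delta v,\delta z,\delta x)=J+\delta\tau\,U,\qquad \delta u=0,
\]
where $U$ is the tangent. If $J=0$ at a point, the $u$-component gives $\delta\tau=0$, and hence $\delta x=\delta y=0$ there. If $\delta x=\delta y=0$, then $J=\delta v\,\partial_v$. Since $0=g(J,U)=-k\,\delta v$, we get $J=0$.
\end{proof}

The example (\ref{example}) can now be treated in all dimensions.

\begin{theorem}\label{homog}
Let $D\geq5$ and $A=\diag(\frac1{25},\frac{49}{25},1,\dots,1)$. Then $M(A,10\pi,I)$ is a complete, returning vacuum spacetime which is homogeneous but not locally symmetric. The Killing field $\partial_u$ is everywhere timelike. On the universal cover, let a Klein--Gordon field have mass $\mu$, with $\nu^2=\mu^2+(D-1)^2/4$ and $\nu\geq0$, and impose the Dirichlet condition at $z=0$. Its positive frequencies with respect to $\partial_u$ are exactly
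\begin{equation}\label{spectrum}
\omega_N=\nu+\frac n2+\frac{4+N}{5},\qquad N=0,1,2,\dots
\end{equation}
\end{theorem}

\begin{proof}
We have $\tr A=n$, and the frequencies of $x''+Ax=0$ are $1/5$, $7/5$ and $1$. So the Proposition applies. For $D=5$, rescaling $u$ and $v$ gives (\ref{example}).

The translations of $u$ and $v$ are isometries. So are the dilations $(v,z,x)\mapsto(\lambda^2v,\lambda z,\lambda x)$, and the maps
\[
x\mapsto x+X(u),\qquad v\mapsto v+X'\cdot x+\tfrac12X\cdot X',\qquad\mbox{where }X''+AX=0 .
\]
All of them commute with $\sigma$, and together they act transitively. By (\ref{tidal}), $\tr E^2$ varies along any timelike geodesic with non-constant $z$, so the curvature is not parallel. Also $g(\partial_u,\partial_u)=-F/z^2\leq-1$.

The wave operator of (\ref{metric}) is
\begin{equation}\label{box}
\Box=z^2\big(-2\partial_u\partial_v+F\partial_v^2+\partial_z^2+\Delta_x\big)-(D-2)z\,\partial_z .
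\end{equation}
Take the Fourier transform in $v$. For $\Phi=e^{-ikv}z^{(D-2)/2}\psi$ with $k>0$, the equation $\Box\Phi=\mu^2\Phi$ reads
\[
i\,\partial_u\psi=\frac1{2k}\Big(-\partial_z^2+\frac{\nu^2-1/4}{z^2}-\Delta_x\Big)\psi+\frac k2F\psi .
\]
The Dirichlet condition means $\psi\sim z^{\nu+1/2}$. The operator on the right is a sum of oscillators, with a complete set of eigenfunctions. Its eigenvalues do not depend on $k$, and are
\[
(2j_0+1+\nu)+\tfrac15\big(j_1+\tfrac12\big)+\tfrac75\big(j_2+\tfrac12\big)+\sum_{i=3}^n\big(j_i+\tfrac12\big),
\]
where the $j_i$ are non-negative integers. This is the set (\ref{spectrum}). The modes with $k<0$ are the complex conjugates.
\end{proof}

The consequence for entropy is immediate. On the cover of a spacetime satisfying (iii), the distribution function of a collisionless gas of massive test particles is invariant under $\sigma$, whatever its initial value. Any coarse grained entropy $S(u)$, defined on the slices of constant $u$ in a way that respects $\sigma$, is therefore periodic. Every increase of $S$ is undone within one cycle. No Loschmidt reversal takes place, since $u$ keeps increasing along every world line.

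The following distinctions place the construction among earlier work.

\begin{enumerate}
\item The spacetimes (\ref{metric}) are spatially non-compact and have $\Lambda<0$, so there is no conflict with Tipler's theorem. The local form of the metric is well known \cite{Siklos,Podolsky,ChamblinGibbons}. The use of the term $z^2du^2$ to trap geodesics and fields comes from the work of Blau, Hartong and Rollier \cite{Blau} on the isotropic case. What is new here is exact return in the presence of Weyl curvature.

\item Returning metrics are Lorentzian analogues of Zoll metrics \cite{Besse}. Mounoud and Suhr \cite{MS1,MS2} studied Lorentzian surfaces whose geodesics of one causal type are all closed, and found infinite dimensional families. In two dimensions there are no field equations to satisfy. In Riemannian geometry, a simply connected homogeneous manifold with all geodesics closed is a symmetric space \cite[Ch.~7]{Besse}, in contrast with Theorem \ref{homog}. The refocusing of light rays at infinity is a different problem, studied recently by Paternain and Woolgar \cite{PW}.

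\item Evnin, Demirchian and Nersessian \cite[Sec.~3]{Evnin} constructed spacetimes with evenly spaced frequencies for a massless field. They suggested that anti de Sitter space is the only spacetime with such a spectrum for all masses. Equation (\ref{spectrum}) shows that this fails among stationary spacetimes, even in vacuum. Their constructions are static, whereas our $\partial_u$ is not hypersurface orthogonal and each level (\ref{spectrum}) is infinitely degenerate. The statement restricted to static spacetimes is not decided here.
\end{enumerate}

We now turn to the constraints which return imposes on an arbitrary spacetime. Along a timelike geodesic, the normal Jacobi fields obey $\ddot J+\mathcal RJ=0$, where $\mathcal R=R(\cdot,U)U$ and $\tr\mathcal R=\Ric(U,U)$. In a returning spacetime they all have period $L$. The point at proper time $L$ is therefore conjugate to the starting point with the full multiplicity $D-1$.

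Define the \emph{index} $\iota$ as the number of conjugate points in $(0,L]$, counted with multiplicity. Thus $\iota\geq D-1$. By the Morse index theorem, $\iota-(D-1)$ is the number of negative eigenvalues of $-d^2/d\tau^2-\mathcal R$ on $[0,L]$ with Dirichlet conditions. The nullity of this operator is always $D-1$, so no eigenvalue can change sign as the geodesic is varied. Hence $\iota$ is the same for all timelike geodesics and all starting points.

\begin{theorem}\label{rigid}
Let $(M,g)$ be connected and timelike geodesically complete, with $D\geq3$. Suppose that there are constants $K\geq0$ and $r>0$ such that $\Ric(U,U)\geq-K$ for all unit timelike $U$, and no timelike geodesic segment of length $4r$ contains a pair of conjugate points. Then $g$ has constant curvature.

In particular, a returning Einstein spacetime with $\iota=D-1$, and with a cosmological constant of any sign, has constant curvature $-\pi^2/L^2$.
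\end{theorem}

The proof combines Hopf's integration of the Riccati equation \cite{Hopf} with a large boost. Boosts were used in \cite{Kulkarni,Harris} to deduce constant curvature from bounds on the sectional curvature. The final algebraic step is known \cite{DN,Harris}, and is included for completeness.

\begin{proof}
Take a unit timelike geodesic. The matrix Jacobi field $J$ with $J(-2r)=0$ and $\dot J(-2r)=I$ is invertible on $[-r,r]$. In a parallel normal frame, $W=\dot JJ^{-1}$ is symmetric and satisfies $\dot W+W^2+\mathcal R=0$. Multiply the trace of this equation by $\chi^2$, where $\chi=1-|\tau|/r$, and integrate over $[-r,r]$:
\begin{align*}
\int\chi^2|W|^2&=\int2\chi\dot\chi\,\tr W-\int\chi^2\Ric(U,U)\\
&\leq\frac12\int\chi^2|W|^2+2(D-1)\int\dot\chi^2+K\int\chi^2 .
\end{align*}
It follows that
\begin{equation}\label{L2}
\int_{-r/2}^{r/2}|W|^2\,d\tau\leq C_0 ,
\end{equation}
with a constant $C_0$ that does not depend on the geodesic.

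Fix a point, a null vector $\ell$ there, and a unit spacelike vector $e\perp\ell$. Choose a null vector $\ell^*\perp e$ with $g(\ell,\ell^*)=-1/2$. For small $\epsilon\geq0$, let $\gamma_\epsilon(s)$ be the geodesic with initial velocity $\ell+\epsilon^2\ell^*$. All these geodesics exist on a common interval $|s|\leq s_0$. For $\epsilon>0$ they are timelike, with $\tau=\epsilon s$. Transport $e$ parallelly along $\gamma_\epsilon$, and put
\[
\varrho_\epsilon(s)=g\big(R(e,\partial_s\gamma_\epsilon)\partial_s\gamma_\epsilon,e\big),\qquad V_\epsilon(s)=\epsilon W(\epsilon s).
\]
The Riccati equation and (\ref{L2}) give, for small $\epsilon>0$,
\[
\varrho_\epsilon=-\frac{d}{ds}\,g(V_\epsilon e,e)-|V_\epsilon e|^2,\qquad\int_{-s_0}^{s_0}|V_\epsilon|^2ds\leq C_0\,\epsilon .
\]
So $\varrho_\epsilon\to0$ as a distribution. But $\varrho_\epsilon\to\varrho_0$ uniformly, and therefore $\varrho_0(0)=0$. With the notation $\mathcal Q(X,Y)=g(R(X,Y)Y,X)$, we have shown that $\mathcal Q(e,\ell)=0$ for all such $e$ and $\ell$.

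Now let $U$ be a unit timelike vector, and let $e_1,e_2\perp U$ be orthonormal. Adding the two equations $\mathcal Q(e_1,U\pm e_2)=0$ gives $\mathcal Q(e_1,U)=-\mathcal Q(e_1,e_2)$. By symmetry, $\mathcal Q(e_1,U)=\mathcal Q(e_2,U)$. Applying this to an eigenbasis shows that $\mathcal R$ is a multiple of the identity, so all planes containing $U$ have the same sectional curvature. Any two timelike vectors lie in a common plane. Hence all timelike planes at the point have the same curvature. This is a polynomial identity holding on an open set, so it extends to all planes. Schur's lemma makes the curvature constant on $M$.

For the last statement, $\Ric(U,U)$ is constant in an Einstein spacetime, and $\iota=D-1$ says that the first conjugate point always occurs at proper time $L$. So the curvature is constant, and the position of that conjugate point fixes its value.
\end{proof}

Theorem \ref{rigid} shows that the quotient of the hyperboloid by its antipodal map, which has $\iota=D-1$, cannot be deformed through returning Einstein metrics of non-constant curvature. The hyperboloid itself has $\iota=2(D-1)$, and behaves differently. To see this, expand a function of period $\pi/2$ in a Fourier series,
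\[
f(u)=a+h(u)=\sum_{j\in\mathbb Z}f_j\,e^{4iju},
\]
where $a=f_0$ is real and $h$ has mean zero. We use $f$ as the amplitude of a rotating wave. To leading order, return will amount to the single sum rule
\begin{equation}\label{sumrule}
\sum_{j\in\mathbb Z}\frac{|f_j|^2}{(4j+1)^2-4}=0 .
\end{equation}
Only the term $j=0$ is negative. For each $h\neq0$ there is therefore exactly one solution $a=a_0>0$.

\begin{theorem}\label{deform}
Let $D\geq5$, and let $h\neq0$ be any smooth complex function of period $\pi/2$ and mean zero. There is a family $g_\epsilon$ of complete vacuum metrics on $S^1\times\R^{D-1}$, depending analytically on a small parameter $\epsilon$, with the following properties:
\begin{enumerate}
\item[(a)] $g_0$ is the anti de Sitter hyperboloid;
\item[(b)] every timelike geodesic of $g_\epsilon$ is a simple closed curve of length $2\pi$;
\item[(c)] for $\epsilon\neq0$ the Weyl tensor is non-zero, and is given by (\ref{beta}) below with $a=a_0+O(\epsilon)$ and $\Omega=\frac12+O(\epsilon^2)$.
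\end{enumerate}
The metrics are real analytic if $h$ is. As $h$ varies, they form an infinite dimensional family modulo isometry.
\end{theorem}

\begin{proof}
Let $A=I+B$, where $B$ acts only on $(x_1,x_2)$, by the block
\begin{equation}\label{beta}
\begin{pmatrix}\mathrm{Re}\,\beta&\mathrm{Im}\,\beta\\ \mathrm{Im}\,\beta&-\mathrm{Re}\,\beta\end{pmatrix},\qquad\beta(u)=\epsilon\,e^{2i\Omega u}f(u).
\end{equation}
This is trace-free, so the metric is vacuum. The real numbers $a$ and $\Omega$ are to be chosen near $a_0$ and $1/2$. For $w=x_1+ix_2$ the equation of motion is $w''+w+\beta\bar w=0$. Put $w=e^{i\Omega u}\zeta$, and complexify by treating $\eta=\bar\zeta$ as an independent unknown:
\begin{equation}\label{rot}
\big[(\partial_u+i\Omega)^2+1\big]\zeta+\epsilon f\eta=0,\qquad\big[(\partial_u-i\Omega)^2+1\big]\eta+\epsilon\bar f\zeta=0 .
\end{equation}
The coefficients have period $\pi/2$. Let $\mathcal M$ be the propagator over this period in the variables $e^{-i\Omega u}(w,w')$. It is a real symplectic $4\times4$ matrix, analytic in $(\epsilon,a,\Omega)$.

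At $\epsilon=0$ its eigenvalues are $e^{\pm i\pi\omega_s/2}$, where $\omega_s=s-\Omega$ and $s=\pm1$. For $\Omega=1/2$ these are the four primitive eighth roots of unity. They are simple, so for nearby parameters they stay on the unit circle. The exponents $\omega_s$ thus continue as real analytic functions of $(\epsilon,a,\Omega)$. The corresponding Floquet solutions also depend analytically on the parameters. Write them as
\[
\zeta=e^{i\omega_su}\sum_j\zeta_je^{4iju},\qquad\eta=e^{i\omega_su}\sum_j\eta_je^{4iju},\qquad\zeta_0=1 .
\]
At $\epsilon=0$ all coefficients other than $\zeta_0$ vanish.

Set $\kappa_j=4j+2\Omega$, which is close to an odd integer. Differentiating the second equation (\ref{rot}) at $\epsilon=0$ gives
\[
\partial_\epsilon\eta_{-j}\big|_{\epsilon=0}=\frac{\bar f_j}{(\kappa_j-s)^2-1}=\frac{\bar f_j}{\kappa_j(\kappa_j-2s)} .
\]
The zeroth Fourier component of the first equation is
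\[
(\omega_s+\Omega)^2=1+\epsilon\sum_jf_j\,\eta_{-j}.
\]
Consequently
\[
\omega_s=s-\Omega+\frac{s\,\epsilon^2}{2}\sum_j\frac{|f_j|^2}{\kappa_j(\kappa_j-2s)}+O(\epsilon^3).
\]
The two functions
\begin{align*}
G_1&=\omega_++\omega_-+1=1-2\Omega+O(\epsilon^2),\\
G_2&=\frac{\omega_+-\omega_--2}{\epsilon^2}=\sum_j\frac{|f_j|^2}{\kappa_j^2-4}+O(\epsilon)
\end{align*}
are therefore analytic, including at $\epsilon=0$. By (\ref{sumrule}), both vanish at $(\epsilon,a,\Omega)=(0,a_0,1/2)$. At that point $\partial_\Omega G_1=-2$, $\partial_aG_1=0$ and $\partial_aG_2=-2a_0/3\neq0$. The implicit function theorem gives analytic functions $a(\epsilon)$ and $\Omega(\epsilon)$ for which $G_1=G_2=0$.

For these values, $\omega_+=1/2$ and $\omega_-=-3/2$ exactly. Hence $\mathcal M^4=-I$, and every solution satisfies $\zeta(u+2\pi)=-\zeta(u)$. With $\theta=\Omega-1/2$ this reads
\[
w(u+2\pi)=e^{2\pi i\theta}w(u).
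\]
Moreover $\beta(u+2\pi)=e^{4\pi i\theta}\beta(u)$. Let $O$ be the rotation of the $w$-plane through $2\pi\theta$, fixing the other coordinates. Then $A(u+2\pi)=OA(u)O^{\sf T}$, and (\ref{return}) holds with $T=2\pi$. The Proposition applies to $M(A,2\pi,O)$. If $w$ is replaced by the coordinate $e^{-i\theta u}w$, the identification becomes simply $u\sim u+2\pi$. So the metrics form an analytic family on a fixed manifold.

It remains to count parameters. The set of functions $\tau\mapsto\tr E^2$, taken over all timelike geodesics, is an isometry invariant. By (\ref{tidal}) and (\ref{osc}), each such function depends only on the solution $y$ up to a positive factor, that is, on three parameters. The choice $y=e^{iu}$ gives the function $\tr B^2=2\epsilon^2|f|^2$. So one isometry class accounts for at most a three-parameter set of functions $\epsilon^2|f|^2$.

Now let $h$ range over a small open set of real trigonometric polynomials of a given degree. The implicit function theorem applies with $h$ as a parameter, so we may fix one small $\epsilon\neq0$. The function $f^2$ determines $f$, because $f$ is analytic with positive mean. Since the degree is arbitrary, the number of parameters that survive modulo isometry is unbounded.
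\end{proof}

For example, $h=e^{-4iu}$ gives $a_0^2=3/5$. Two Fourier modes are thus enough.

In \cite{Modgil}, the derivatives of a periodic variable at one instant are related to its Fourier coefficients by an infinite linear system. For the profile $A$ one may ask more, namely whether prescribed derivatives are compatible with the field equations together with the return of every particle. The next theorem shows that they always are. It also shows that Theorem \ref{rigid} cannot be extended to any larger index.

\begin{theorem}\label{sharp}
Let $D\geq5$.
\begin{enumerate}
\item[(a)] For every integer $\iota\geq D$ there is a complete, returning vacuum spacetime of non-constant curvature with period $L=\pi$ and index $\iota$.
\item[(b)] Let $B_*(u)$ be any smooth, symmetric, trace-free matrix defined near $u=0$. There is a complete, returning vacuum spacetime $M(A,\pi,O)$ with $A=I+B_*$ near $u=0$. In particular, by Borel's lemma, the derivatives of $A-I$ at $u=0$ can be any sequence of symmetric trace-free matrices.
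\end{enumerate}
\end{theorem}

The idea is to start from a returning spacetime containing null dust, and to replace the dust by short gravitational waves, as in the high frequency limit of Isaacson and Burnett \cite{Isaacson,Burnett}. A finite dimensional correction then restores exact return. This correction is a first order controllability argument, of the kind used for Franks' lemma \cite{LRR}.

\begin{proof}
For (a), take $(q_1,\dots,q_n)=(q,1,\dots,1)$ with $q=\iota-D+2\geq2$, and put $B_*=0$. In this case we use only diagonal profiles, and let $G=SL(2,\R)^n$. For (b), take $q_i=i$, allow all symmetric profiles, and let $G=Sp(2n,\R)$. In both cases set
\[
A_0=\diag(q_i^2),\qquad O=\diag\big((-1)^{q_i}\big).
\]
Let $\mathcal P(A)\in G$ be the propagator of $x''+Ax=0$ over $[0,\pi]$. Then $\mathcal P(A_0)=O\oplus O$ and $\tr A_0>n$.

The derivative of $\mathcal P$ at $A_0$ in a direction $H(u)$, translated to the identity of $G$, is the Hamiltonian matrix of the quadratic form
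\[
\frac12\int_0^\pi x(u)^{\sf T}H(u)\,x(u)\,du,\qquad x_i(u)=x_i(0)\cos q_iu+x_i'(0)\,\frac{\sin q_iu}{q_i},
\]
in the initial data. The entry $H_{il}$ is integrated against the products of $\cos q_iu,\sin q_iu$ with $\cos q_lu,\sin q_lu$. The three products for $i=l$ are linearly independent. So are the four products for $q_i\neq q_l$. The derivative is therefore onto the Lie algebra of $G$.

Choose smooth $H_1,\dots,H_d$, with $d=\dim G$, whose images form a basis, and put $A_\xi=A_0+\sum\xi_mH_m$. Fix a small closed ball $\mathcal B$ about $\xi=0$. On a neighbourhood of $\mathcal B$ we have $\tr A_\xi>n$, and the map $\xi\mapsto\mathcal P(A_\xi)$ has a smooth inverse $\Xi$.

Next we remove the excess trace. Let
\[
\rho=(\tr A_\xi-n)^{1/2},\qquad\Sigma=\diag(1,-1,0,\dots,0).
\]
For a large integer $j$, take a smooth cutoff $0\leq\chi_j\leq1$ which is supported in $(1/j,\pi-1/j)$ and equals $1$ on $[2/j,\pi-2/j]$. Fix a smooth function $b$ which is supported in $(-1,1)$ and equals $1$ near $0$. On $[0,\pi]$ define
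\begin{align*}
Y&=\chi_j\,\rho\,\sin(ju)\,\Sigma,\\
A_{\xi,j}&=I+\chi_j\big(A_\xi-I-\tfrac12\rho^2\Sigma^2\big)+Y'\\
&\qquad+b(ju)\,B_*(u)+b\big(j(u-\pi)\big)\,OB_*(u-\pi)O^{\sf T}.
\end{align*}
Since $\tr\Sigma=0$ and $\tr\Sigma^2=2$, we have $\tr A_{\xi,j}=n$. The rule $A(u+\pi)=OA(u)O^{\sf T}$ extends $A_{\xi,j}$ smoothly to $\R$, and the extension equals $I+B_*$ near $u=0$.

In the variables $x$ and $p=x'+Yx$, the equation $x''+A_{\xi,j}x=0$ becomes
\begin{equation}\label{first}
x'=-Yx+p,\qquad p'=-\big(A_{\xi,j}-Y'+Y^2\big)x+Yp .
\end{equation}
Let $\mathcal N_j$ be the coefficient matrix of (\ref{first}), and $\mathcal N$ that of $x'=p$, $p'=-A_\xi x$. The $\mathcal N_j$ are uniformly bounded. The cutoffs act only on a set of length $O(1/j)$, while $\sin ju$ and $\sin^2ju-\frac12$ oscillate with mean zero. Hence
\[
\int_0^u(\mathcal N_j-\mathcal N)=O(1/j),
\]
uniformly for $u\in[0,\pi]$ and $\xi\in\mathcal B$.

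The fundamental matrices of the two systems satisfy
\[
(\Psi^{-1}\Psi_j)'=\Psi^{-1}(\mathcal N_j-\mathcal N)\Psi_j .
\]
The matrices $\Psi^{-1}$ and $\Psi_j$ are uniformly bounded, together with their first derivatives. One integration by parts therefore gives $\Psi_j-\Psi=O(1/j)$. As $Y$ vanishes at both ends of the interval, $\mathcal P(A_{\xi,j})\to\mathcal P(A_\xi)$ uniformly on $\mathcal B$.

The continuous map $\xi\mapsto\xi-\Xi(\mathcal P(A_{\xi,j}))$ thus tends uniformly to zero. For large $j$ it sends $\mathcal B$ into itself, and by Brouwer's theorem it has a fixed point $\xi_j$, with $\xi_j\to0$. At the fixed point,
\[
\mathcal P(A_{\xi_j,j})=O\oplus O .
\]
This is (\ref{return}) with $T=\pi$, and (b) follows from the Proposition.

For (a) we compute the index. Consider the solution of the $i$-th scalar equation with $x_i(0)=0$ and $x_i'(0)=1$. As $j\to\infty$, the plane curve $(x_i,p_i)$ converges uniformly to $(q_i^{-1}\sin q_iu,\cos q_iu)$, and the two curves have the same end points. For large $j$ it therefore turns about the origin through the same total angle $q_i\pi$. At a zero of $x_i$ we have $x_i'=p_i$, so it always crosses the axis $x_i=0$ in the same sense. Hence $x_i$ has exactly $q_i$ zeros in $(0,\pi]$. By part (iv) of the Proposition, the index is
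\[
2+\sum_iq_i=D-2+q=\iota .
\]
Since $q\geq2$, the profile is not $I$, and the curvature is not constant.
\end{proof}

In four dimensions $n=1$, and the vacuum condition forces $A=1$ in (\ref{metric}). The simplest kind of matter removes this restriction.

\begin{theorem}\label{four}
Let $D=4$, and let $\varphi$ be any smooth, non-constant real function of period $\pi/2$. There is a number $\alpha>0$ such that $M(1+\alpha^2\varphi'^2,2\pi,1)\cong S^1\times\R^3$ is a complete, returning spacetime of non-constant curvature. With $\phi=\alpha\varphi(u)$, it solves the Einstein equations for a massless scalar field,
\[
\Ric+3g=d\phi\otimes d\phi,\qquad\Box\phi=0 .
\]
\end{theorem}

\begin{proof}
The field equations hold for every $\alpha$, by (\ref{ricci}) and (\ref{box}). For $\alpha>0$ the metric is not Einstein, so its curvature is not constant.

Let $x$ solve $x''+(1+\alpha^2\varphi'^2)x=0$ with $x(0)=0$ and $x'(0)=1$. The angle through which $(x,x')$ turns over $[0,\pi/2]$ is continuous in $\alpha$, and equals $\pi/2$ at $\alpha=0$. It tends to infinity with $\alpha$, by Sturm comparison on an interval where $\varphi'\neq0$. So it takes the values $\pi$ and $2\pi$.

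At these two values the propagator over $[0,\pi/2]$ is triangular with determinant one, and its diagonal entries are respectively negative and positive. Its trace therefore vanishes at some intermediate $\alpha>0$. By the Cayley--Hamilton theorem its square is then $-I$, and its fourth power is $I$. This is (\ref{return}) with $T=2\pi$ and $O=1$.
\end{proof}

From the point of view of measurement, Theorem \ref{sharp}(b) says that the derivatives of a vacuum profile at one instant, even if all are known, can never rule out exact return. Theorem \ref{rigid} supplies a test of another kind, since it decides constancy of curvature from the conjugate points along a single cycle. The return proved here is that of free test particles, and no claim is made about collisions or back reaction. We have also not settled whether a returning vacuum spacetime of non-constant curvature exists in four dimensions. By Theorem \ref{rigid}, any such spacetime has index at least four.

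\end{document}
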